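\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Gst}{G^{st}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\expec}[1]{\mathbf{E}\left[#1\right]}

\title{Scheduling Packets on Line Networks: A Constant Approximation for All Capacities, with Deadlines and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study throughput maximization on a directed line of $n$ nodes with buffers of size $B$ and links of capacity $c$. Even, Medina and Ros\'en gave a randomized constant approximation algorithm for unweighted packets without deadlines, under the assumption $B=\Theta(c)$. With deadlines, the best known ratio grows like an iterated logarithm (R\"acke and Ros\'en).

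We give a deterministic polynomial-time algorithm whose approximation ratio is an absolute constant. It allows any link capacity, any buffer sizes (which may differ from node to node), and arbitrary deadlines and weights. It is based on a new rounding theorem for edge-disjoint paths in the uni-directed grid.

We also prove two limits on further improvement. With deadlines the problem has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. Even without deadlines, when $B=\Theta(c)$ every online algorithm has competitive ratio $\Omega(\log n/\log\log n)$, including centralized, randomized and preemptive algorithms. This answers negatively the question of whether a constant competitive ratio is possible on the line.
\end{abstract}

\paragraph{Keywords.} Approximation algorithms, packet scheduling, deadlines, disjoint paths, randomized rounding, online algorithms.

\section{Introduction}

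This paper concerns the scheduling of packets on a directed line with nodes $0,\ldots,n-1$. In a time step, a link carries at most $c$ packets and a node stores at most $B$ packets. Every packet has a source, a destination and a release time, and we wish to deliver as many packets as we can. Even, Medina and Ros\'en~\cite{EMR} gave a randomized algorithm for the offline problem whose expected ratio is constant when $B=\Theta(c)$. Their guarantee deteriorates as $B/c$ or $c/B$ grows, and it does not cover deadlines.

We obtain a constant ratio with no assumption relating $B$ and $c$ (Theorem~\ref{thm:main}). Our algorithm is deterministic, and it also handles deadlines, weights, and node-dependent buffer sizes. It therefore also improves on the iterated-logarithm ratio of R\"acke and Ros\'en~\cite{RR} for packets with deadlines, for both bounded and unbounded buffers.

The main tool is a rounding theorem (Theorem~\ref{thm:round}). In the grid whose edges point up and right, every fractional packing of paths can be turned into edge-disjoint paths, with the endpoints preserved and a constant loss in weight. The algorithm of~\cite{EMR} splits the packets into classes by length, serves only one class, and uses exhaustive search for the shortest packets. We round all packets together. Each sampled packet follows its path in the fractional solution, and leaves that path only to bypass congestion, at a scale determined by the congestion.

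Two strengthenings of this result suggest themselves: a ratio of $1+\varepsilon$, and an online algorithm with a constant ratio. We rule out the first for packets with deadlines, unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:apx}). We rule out the second even without deadlines (Theorem~\ref{thm:online}). This settles the question of a constant competitive ratio, which was posed in~\cite[Section~8]{EM} and, for distributed algorithms, in~\cite{EMR}.

Our approximation constant is very large, and we have not tried to optimize it. We do not determine whether the problem \emph{without} deadlines has an approximation scheme. A factor of $\log\log n$ also remains between the online upper and lower bounds.

\subsection{Related Work}

The throughput model with bounded buffers is due to Aiello et al.~\cite{AKOR}. Centralized online algorithms for the line with polylogarithmic ratios were given by Angelov et al.~\cite{AKK} and by Azar and Zachut~\cite{AZ}. The best known ratio is $O(\log n)$. It is achieved by a randomized algorithm for a range of parameters that includes $B=c=1$~\cite{EM}, and by a deterministic algorithm for $5\le B,c\le O(\log n)$~\cite{EMP}. The polynomial lower bounds in~\cite{AKOR,AKK,AZ} concern greedy algorithms or a different model of unit buffers.

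Adler et al.~\cite{ARSU} proved that the offline problem with deadlines is NP-hard. R\"acke and Ros\'en~\cite{RR} gave a randomized algorithm with ratio $O(\log^* n+\log^*\Sigma)$, where $\Sigma$ is the largest slack of a packet, and with better bounds for large capacities. For disjoint paths in the \emph{undirected} mesh, Kleinberg and Tardos~\cite{KT} gave a constant approximation, and Rabani~\cite{Rabani} used rounding on several scales for path coloring.

Several of our ingredients are standard. We use the space-time grid as in~\cite{ARSU,AZ,RR}. We sample paths as in~\cite{RT} and then discard some of them, in the manner of a contention resolution scheme~\cite{CVZ}. We derandomize by pessimistic estimators~\cite{Raghavan}. Repairing rare faults on a hierarchy of scales is familiar from the work of G\'acs~\cite{Gacs}, and counting witnesses from proofs of the local lemma~\cite{MT}. Our online instance is a space-time analogue of the random Cantor sets with small projections studied by Peres and Solomyak~\cite{PS}.

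\section{Preliminaries}

\subsection{Model and problem statement}

The network has nodes $0,\ldots,n-1$ and a link from each $v<n-1$ to $v+1$. Every link has integer capacity $c\ge1$, and node $v$ has a buffer of size $B_v\in\{1,2,\ldots\}\cup\{\infty\}$. There are $M$ requests $r_i=(a_i,b_i,t_i,d_i,w_i)$. Here $a_i<b_i$ are the source and the destination, $t_i\ge0$ is the release time, $d_i\le\infty$ is the deadline, and $w_i\ge0$ is the weight.

A schedule either rejects $r_i$ or accepts it. An accepted packet is at $a_i$ at time $t_i$. In each step it is stored at its current node or forwarded over one link, and it must reach $b_i$ by time $d_i$, at which point it leaves the network. In each step, at most $B_v$ packets may be stored at $v$ and at most $c$ may be forwarded over each link. The \emph{throughput} is the total weight of the accepted requests, and $\opt$ denotes its maximum. The problem of~\cite{EMR} is the special case $B_v=B$, $d_i=\infty$, $w_i=1$. Polynomial time means polynomial in $n$ and the length of the input.

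\subsection{Path Packing in a Uni-directed Grid}

\subparagraph*{The space-time grid.}
Represent node $v$ at time $t$ by the point $(t-v,v)$. Storing a packet is then a step to the right, along an edge of capacity $B_v$. Forwarding is a step up, along an edge of capacity $c$. Call this graph $\Gst$. A schedule is a set of paths in $\Gst$ that obeys the capacities. The path of $r_i$ starts at $(t_i-a_i,a_i)$ and reaches row $b_i$ in a column that is at most $d_i-b_i$.

\subparagraph*{The unit grid.}
The \emph{unit grid} has vertex set $\mathbb{Z}^2$, with edges of capacity $1$ from $(x,y)$ to $(x+1,y)$ and to $(x,y+1)$. All paths are directed.

\begin{definition}
A \emph{fractional packing} consists of a finite family $\cP$ of paths in the unit grid, called \emph{plans}, and values $f(P)\ge0$. Each plan $P$ has at least one edge and belongs to one request, whose weight we write as $w(P)$. The values sum to at most $1$ over the plans of any request, and to at most $1$ over the plans through any edge. Let $w(f)=\sum_P w(P)f(P)$.

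A \emph{routing} is a set of edge-disjoint paths, at most one per request, each with the same endpoints as some plan of its request.
\end{definition}

Plans of different requests are regarded as different even if they coincide as paths. The next lemma, proved in Appendix~\ref{app:reduction}, disposes of the capacities and the deadlines.

\begin{lemma}\label{lem:reduction}
Given an instance of the scheduling problem, one can compute in polynomial time a fractional packing $f$ with $w(f)\ge\opt/2$, such that any routing for $f$ can be converted in polynomial time into a schedule of the same weight.
\end{lemma}

\subparagraph*{Notation.}
Distances are in the $\ell_\infty$ norm. For points $p,q$, we write $[p,q]$ for the rectangle with lower left corner $p$ and upper right corner $q$. We write $p\pm k$ for $p\pm(k,k)$. A path $P$ has $|P|$ edges. Its \emph{width} and \emph{height} are its numbers of horizontal and vertical edges.

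\section{Outline of our Algorithm}

The algorithm computes the packing of Lemma~\ref{lem:reduction} and rounds it by the following theorem.

\begin{theorem}\label{thm:round}
Given a fractional packing $f$, a routing of weight $\Omega(w(f))$ can be found deterministically, in time polynomial in $\sum_P|P|$ and the length of the input. The implied constant is absolute.
\end{theorem}

Lemma~\ref{lem:reduction} and Theorem~\ref{thm:round} together give our main result.

\begin{theorem}[Main Result]\label{thm:main}
There is a deterministic polynomial-time algorithm for maximum throughput scheduling on the line whose approximation ratio is an absolute constant, for every link capacity $c$, all buffer sizes $B_v$, and arbitrary deadlines and weights.
\end{theorem}

To prove Theorem~\ref{thm:round}, we sample the plans at a small constant rate. A long sampled plan is likely to collide with others many times, so we cannot discard every plan that collides. Instead, we equip each plan with \emph{corridors} of levels $0,1,2,\ldots$. A corridor of level $j$ offers a choice among $6^j$ parallel tracks. Level $0$ is the plan itself, and a corridor that cannot be used is bypassed through corridors of the next level. A plan is discarded only if such a bypass would run past one of its endpoints.

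The bypasses cause congestion of their own. We control this by making a corridor give way to bypasses that are at least two levels higher. Every failure can then be traced along a chain of strictly increasing levels to a large deviation at some level $J$. The chains that end at level $J$ contribute a factor of $2^{O(J^2)}$, whereas the deviation has probability $2^{-\Omega(6^J)}$.

Section~\ref{sec:corridors} defines the corridors, and Section~\ref{sec:rounding} presents the rounding. Section~\ref{sec:lower} contains the lower bounds.

\section{Corridors}\label{sec:corridors}

A \emph{vertical corridor} is a rectangle of grid points. Its \emph{tracks} are its columns, viewed as upward paths, and its \emph{length} is the number of edges in a track. Its two \emph{ends} are its sets of topmost and bottommost points. Horizontal corridors are defined by exchanging the coordinates. We state and prove everything for the vertical case, the other case being symmetric. Each corridor belongs to one plan and has one level. Let $k_j=6^j$, and fix a plan $P$ from $s$ to $s'$.

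\subparagraph*{Level $0$.}
The corridors of level $0$ are the maximal straight subpaths of $P$. Each has one track.

\subparagraph*{Level $j\ge1$.}
Write $k=k_j$ and $z_0=s$. Let $z_i=(x_i,y_i)$ be the first vertex of $P$ with $x_i\ge x_{i-1}+3k$ and $y_i\ge y_{i-1}+3k$, and let $z_m$ be the last vertex so obtained. These vertices cut $P$ into $m$ \emph{complete blocks} and a final, possibly trivial, block from $z_m$ to $s'$. Thus:
\begin{equation}\label{eq:blocks}
\begin{gathered}
\text{every complete block has width and height at least $3k$;}\\
\text{every block has width or height at most $3k$.}
\end{gathered}
\end{equation}
The corridors of level $j$ are $C_1,\ldots,C_{m-1}$, where
\[
C_i=\begin{cases}
[x_i-2k,\;x_i-k-1]\times[y_{i-1}-2k,\;y_{i+1}] & \text{if $i$ is odd (vertical),}\\[2pt]
[x_{i-1}-2k,\;x_{i+1}]\times[y_i-2k,\;y_i-k-1] & \text{if $i$ is even (horizontal).}
\end{cases}
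\]
The \emph{two blocks of $C_i$} are those between $z_{i-1}$ and $z_{i+1}$. Set $z_i=s$ for $i<0$ and $z_i=s'$ for $i>m$. The \emph{zones} of level $j$ are
\[
Z_i=[z_{i-2}-k,\;z_{i+1}+k],\qquad 0\le i\le m.
\]
A level-$(j-1)$ corridor of $P$ is a \emph{child} of $C_i$ if it meets $Z_i$. It is \emph{critical} if it meets $Z_0$ or $Z_m$. Zones are defined for all $j\ge1$, even when there are no corridors of level $j$.

\begin{lemma}\label{lem:geometry}
For every plan $P$ and every $j\ge0$:
\begin{enumerate}[(a)]
\item A level-$j$ corridor of $P$ has $k_j$ tracks and length between $k_j$ and $|P|$. All its points are within distance $5k_j$ of $P$, and for $j\ge1$ within that distance of its two blocks.
\item A row meets at most two vertical level-$j$ corridors of $P$.
\item If vertical corridors $\rho,\sigma$ of $P$ meet a common row and $\sigma$ has the higher level, then $\sigma$ meets the row of an end of $\rho$.
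\item A zone of level $j+1$ meets at most $200$ level-$j$ corridors of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate for $j=0$. For these two parts let $j\ge1$ and $k=k_j$, and consider $C_i$ with $i$ odd.

(a) The length is $y_{i+1}-y_{i-1}+2k\ge8k$. It is at most $|P|$ because the two blocks also have at least $6k$ horizontal edges. A point $(x,y)\in C_i$ is within $2k$ of $(x_i,\max\{y,y_{i-1}\})$, which lies in $[z_{i-1},z_i]$ or in $[z_i,z_{i+1}]$. By~\eqref{eq:blocks}, every point of the bounding rectangle of a block is within $3k$ of the block.

(b) The corridor $C_{i+4}$ starts at row $y_{i+3}-2k>y_{i+1}$, so it lies above $C_i$.

(c) Otherwise, all rows of $\sigma$ lie strictly between the ends of $\rho$. If $\rho$ has level $0$, then the two blocks of $\sigma$ lie on the vertical path $\rho$, contrary to~\eqref{eq:blocks}. So let $\rho=C_i$ have level $j\ge1$, and let $\sigma$ have level $j'>j$. The two blocks of $\sigma$ start above row $y_{i-1}-2k_j+2k_{j'}>y_{i-1}$ and end below row $y_{i+1}$. They are therefore contained in the union of the two blocks of $\rho$, and one of them is contained in a single block of $\rho$. This contradicts~\eqref{eq:blocks}, since $k_{j'}>k_j$.

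(d) Let $Z_i$ be the zone, and let $P'$ be the subpath from $z_{i-3}$ to $z_{i+2}$, all taken at level $j+1$. Then $P'$ consists of at most five blocks. By~\eqref{eq:blocks}, every vertex of $P$ outside $P'$ is at distance at least $2k_{j+1}$ from $Z_i$.

If $j=0$, a corridor that meets $Z_i$ meets $P'$. Each of the five blocks has width or height at most $18$, so it meets at most $39$ maximal straight subpaths.

If $j\ge1$, then by (a) a corridor that meets $Z_i$ has a block that meets $P'$. Each of the five blocks contains at most $6$ complete blocks of level $j$, and at most $12$ further level-$j$ blocks contain an endpoint of one of the five. Each of these at most $42$ blocks belongs to at most two corridors.
\end{proof}

\begin{definition}
Let $\rho$ be a corridor of level at most $j$. A plan is \emph{$j$-close} to $\rho$ if it has at least $k_j$ edges and passes within distance $30k_j$ of an end of $\rho$.
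\end{definition}

\begin{lemma}\label{lem:close}
The plans that are $j$-close to $\rho$ have total value at most $Kk_j$, where $K=2^{14}$.
\end{lemma}

\begin{proof}
Such a plan has at least $k_j$ edges within distance $31k_j$ of an end of $\rho$. The points within this distance of one end fit in a square of $63k_j\times63k_j$ points. The two squares contain at most $4(63k_j)^2\le Kk_j^2$ edges, and each edge carries value at most $1$.
\end{proof}

\section{The Rounding Algorithm}\label{sec:rounding}

We first describe a randomized algorithm. It uses a small absolute constant $\lambda>0$, which is fixed in Section~\ref{sec:ratio}.

\begin{enumerate}
\item Independently for each request, \emph{sample} at most one of its plans, choosing $P$ with probability $\lambda f(P)$.
\item Determine which corridors are live and which sampled plans survive (Section~\ref{sec:filter}).
\item Give each live corridor a track, and route each surviving plan on its own tracks (Section~\ref{sec:detailed}).
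\end{enumerate}

\subsection{Filtering}\label{sec:filter}

Let $\rho$ be a vertical corridor of a plan $P$. A vertical corridor $\sigma$ is a \emph{rival} of $\rho$ in either of two cases:
\begin{itemize}
\item $\sigma$ belongs to another plan and meets an end of $\rho$;
\item $\sigma$ belongs to $P$ and meets the row of an end of $\rho$.
\end{itemize}
This notion does not depend on the sample. By Lemma~\ref{lem:geometry}(b), each plan has at most four rivals of $\rho$ on each level.

\begin{definition}\label{def:blocked}
Consider only the corridors of sampled plans. A level-$j$ corridor $\rho$ of $P$ is
\begin{itemize}
\item \emph{crowded} if at least $k_j/8$ sampled plans other than $P$ are $j$-close to $\rho$;
\item \emph{blocked} if it is crowded or has an active rival of level at least $j+2$;
\item \emph{active} if $j=0$ or it has a blocked child;
\item \emph{live} if it is active and not blocked.
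\end{itemize}
A sampled plan \emph{survives} if none of its critical corridors is blocked.
\end{definition}

The definition is not circular. Whether a corridor of level $j$ is blocked depends only on the sample and on which corridors of levels at least $j+1$ are blocked. The blocked corridors can thus be computed from the highest level down.

\subsection{Detailed Routing}\label{sec:detailed}

\begin{lemma}\label{lem:tracks}
One can efficiently assign to each live corridor one of its tracks so that tracks assigned to different plans are edge-disjoint.
\end{lemma}

\begin{proof}
First, a row meets at most four live vertical corridors of any one plan. Indeed, if the levels of two of them differed by at least $2$, then by Lemma~\ref{lem:geometry}(c) the higher one would be an active rival of the lower one, which would then be blocked. So they occupy at most two levels, and Lemma~\ref{lem:geometry}(b) applies.

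Process the live corridors in order of non-increasing length. Let the current corridor $\rho$ be vertical and of level $j$. Suppose that a track of $\rho$ shares an edge with the track already assigned to a corridor $\sigma$ of another plan $P'$. Then $\sigma$ is vertical and at least as long as $\rho$, so it meets an end of $\rho$. It is thus an active rival of $\rho$. As $\rho$ is not blocked, the level of $\sigma$ is at most $j+1$.

By Lemma~\ref{lem:geometry}(a), $P'$ has at least $k_j$ edges and passes within $5k_{j+1}=30k_j$ of an end of $\rho$. That is, $P'$ is $j$-close to $\rho$. Since $\rho$ is not crowded, there are fewer than $k_j/8$ such plans. Each has at most eight live vertical corridors that meet an end of $\rho$, and each of these excludes at most one track of $\rho$. Hence one of the $k_j$ tracks of $\rho$ is available.
\end{proof}

\begin{lemma}\label{lem:path}
If $P$ survives, then the tracks assigned to its live corridors contain a path with the same endpoints as $P$.
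\end{lemma}

\begin{proof}
Call an edge \emph{good} if it lies on one of these tracks. For every $j$ we construct a path $Q_j$ from $s$ to $s'$ such that
\begin{enumerate}[(i)]
\item every vertex of $Q_j$ is within distance $5k_j$ of $P$, and
\item every edge of $Q_j$ is good or lies in a blocked level-$j$ corridor of $P$.
\end{enumerate}
This suffices, since $P$ has no corridors of level $j$ when $j$ is large. All corridors of level $0$ are active, so we may take $Q_0=P$.

Suppose that $Q_j$ is given. Let $k=k_{j+1}>5k_j$, and let $m,z_i,C_i,Z_i$ refer to level $j+1$. If $m\le1$, then $Q_j$ lies in $Z_m$. No critical corridor is blocked, so all edges of $Q_j$ are good, and we set $Q_{j+1}=Q_j$. Assume now that $m\ge2$. For each $C_i$, let $T_i$ be its assigned track if it is live, and any of its tracks otherwise.

We claim that $Q_j$ meets $T_i$ at a vertex
\begin{equation}\label{eq:q}
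q_i\in[z_{i-1}-(k-1),\;z_i+(k-1)].
\end{equation}
Say that $i$ is odd and $T_i$ lies in column $X$, so that $x_{i-1}+k\le X<x_i-k$. The path $Q_j$ visits this column, say at $q_i=(X,y)$. By (i), some vertex of $P$ is at distance less than $k$ from $q_i$. Its column is strictly between $x_{i-1}$ and $x_i$, so its row is between $y_{i-1}$ and $y_i$. Hence $y_{i-1}-k<y<y_i+k$. This gives both $q_i\in T_i$ and~\eqref{eq:q}.

Next, for $1\le i\le m-2$, the union $T_i\cup T_{i+1}$ contains a path $L_i$ from $q_i$ to $q_{i+1}$. Again say that $i$ is odd, and write $q_i=(X,y)$ and $q_{i+1}=(x,Y)$. Then
\[
y<y_i+k\le y_{i+1}-2k\le Y\qquad\text{and}\qquad X<x_i-k<x.
\]
The point $(X,Y)$ lies on both tracks, so $L_i$ can go up to it and then turn right. In particular, $q_1,\ldots,q_{m-1}$ occur on $Q_j$ in this order.

Cut $Q_j$ at these vertices. By~\eqref{eq:q}, the first piece lies in $Z_0$ and the last lies in $Z_m$. All their edges are good, because $P$ survives. The piece from $q_i$ to $q_{i+1}$ lies in $Z_i\cap Z_{i+1}$. If it has an edge that is not good, replace it by $L_i$. In that case, by (ii), both $C_i$ and $C_{i+1}$ have a blocked child. Each of them is then active, and so is live or blocked. The resulting path $Q_{j+1}$ therefore satisfies (ii). It satisfies (i) by Lemma~\ref{lem:geometry}(a).
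\end{proof}

By Lemmas~\ref{lem:tracks} and~\ref{lem:path}, a graph search in the tracks of each surviving plan produces a routing that serves all surviving plans.

\subsection{Approximation Ratio}\label{sec:ratio}

Fix a plan $P$. A \emph{chain} for $P$ is a sequence $\rho_0,\ldots,\rho_r$ of corridors, of any plans in $\cP$, with the following properties:
\begin{itemize}
\item the levels are strictly increasing;
\item $\rho_0$ is a critical corridor of $P$;
\item each $\rho_{a+1}$ is a child of a rival of $\rho_a$.
\end{itemize}
Let $J$ be the level of $\rho_r$. Let $g\le J+1$ be the number of distinct plans to which the corridors of the chain belong.

A \emph{witness} for $P$ of level $J$ is such a chain together with a set $U$ of $\max\{0,\lceil k_J/8\rceil-g+1\}$ further plans that are $J$-close to $\rho_r$. Its \emph{mass} is the product of $\lambda f(P')$ over its distinct plans $P'\ne P$. Conditioned on $P$ being sampled, the probability that all plans of the witness are sampled is at most its mass. (The probability is zero if two of the plans belong to the same request.) Every witness has a plan other than $P$, since $U$ is nonempty when $g=1$.

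\begin{claim}\label{cl:witness}
If $P$ is sampled and does not survive, then all plans of some witness for $P$ are sampled.
\end{claim}

\begin{proof}
Let $\rho_0$ be a blocked critical corridor of $P$. If $\rho_a$ is blocked but not crowded, it has an active rival at least two levels higher. Let $\rho_{a+1}$ be a blocked child of that rival. Its level exceeds that of $\rho_a$, so the process ends at a crowded corridor $\rho_r$. At most $g-1$ of the plans that make $\rho_r$ crowded occur in the chain, and we choose $U$ among the others.
\end{proof}

\begin{lemma}\label{lem:mass}
If $\lambda$ is a sufficiently small absolute constant, then the witnesses for $P$ have total mass at most $1/4$.
\end{lemma}

\begin{proof}
Let $\lambda_0=1/(50K)$, and suppose that $\lambda\le\lambda_0$. Consider the witnesses of level $J$.

The levels of the chain can be chosen in at most $2^J$ ways. By Lemma~\ref{lem:geometry}(d), there are then at most $400$ choices for $\rho_0$. To extend the chain from $\rho_a$ to a corridor of level $i\le J$, we choose a plan, one of its at most $4$ rivals of $\rho_a$ of level $i+1$, and one of the at most $200$ children of that rival.

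The plan may be one of the at most $J$ plans already in the chain, in which case it adds no factor to the mass. Otherwise it is $(i+1)$-close to $\rho_a$, by Lemma~\ref{lem:geometry}(a). By Lemma~\ref{lem:close}, the factors $\lambda f(P')$ of such plans sum to at most $\lambda Kk_{i+1}\le k_{J+1}$. Each of the at most $J$ extensions therefore multiplies the total mass by at most $800(J+k_{J+1})\le1600k_{J+1}$.

It remains to choose $U$. Put $\mu=\lambda Kk_J\le k_J/50$. By Lemma~\ref{lem:close}, summing over all sets $U$ of $u$ plans that are $J$-close to a given corridor gives
\begin{equation}\label{eq:tail}
\sum_U\prod_{P'\in U}\lambda f(P')\le\frac{\mu^u}{u!}\le2^{-u}e^{2\mu}\le2^{-u+k_J/16}.
\end{equation}
In a witness we have $u\ge k_J/8-J$. The total mass over all levels is thus at most
\[
K'=\sum_{J\ge0}400\cdot2^J\cdot\bigl(1600\cdot6^{J+1}\bigr)^J\cdot2^{\,J-6^J/16},
\]
which is a finite absolute constant.

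Apply this bound with $\lambda=\lambda_0$. The mass of every witness contains at least one factor of $\lambda$. So for $\lambda\le\lambda_0$ the total mass is at most $K'\lambda/\lambda_0$, and any rational $0<\lambda\le\lambda_0/(4K')$ will do.
\end{proof}

Fix such a $\lambda$. By Claim~\ref{cl:witness} and Lemma~\ref{lem:mass}, a sampled plan survives with conditional probability at least $3/4$. The routing therefore has expected weight at least $\frac34\lambda\,w(f)$.

\subsection{Derandomization}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $S=\sum_P|P|$. We use the method of conditional expectations twice. The first application makes the packing sparse, which leaves few enough chains to enumerate in the second.

\subparagraph*{Making the packing sparse.}
Let $\Lambda=O(\log S)$ be the least integer with $(S+1)(\sqrt e/2)^\Lambda\le1/2$. Make $\Lambda$ copies of every plan $P$, and pick each copy $a$ independently with probability $f(P)/2$. Let $X_a$ indicate that $a$ is picked.

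A \emph{constraint} is the set of copies through an edge, or the set of copies of the plans of a request. A copy lies in at most $S+1$ constraints, and each constraint contains at most $\Lambda/2$ picked copies in expectation. Keep a picked copy if each of its constraints contains fewer than $\Lambda$ other picked copies. The weight kept is at least
\[
\sum_a w(a)X_a\Bigl(1-\sum_{C\ni a}2^{-\Lambda}\prod_{b\in C\setminus\{a\}}(1+X_b)\Bigr),
\]
where $C$ ranges over the constraints. Each product has expectation at most $e^{\Lambda/2}$, so the whole expression has expectation at least $\Lambda w(f)/4$. Its conditional expectations are explicit sums of products. We can therefore find deterministically an outcome in which it is at least this large.

Replace $f(P)$ by the number of kept copies of $P$ divided by $\Lambda$, and delete the plans of value zero. We obtain a fractional packing with at least a quarter of the original weight, in which every plan has value at least $1/\Lambda$. By Lemma~\ref{lem:close}, at most $\Lambda Kk_j$ plans are now $j$-close to any corridor.

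\subparagraph*{Fixing the sample.}
Let $J^*=O(\log\log S)$ be the least level with $k_{J^*}\ge16\log_2(16S)$. Counting as in Lemma~\ref{lem:mass}, the number of chains for a plan that end below level $J^*$ is at most
\[
400\cdot2^{J^*}\bigl(800(J^*+\Lambda Kk_{J^*})\bigr)^{J^*}=2^{O((\log\log S)^2)}=S^{O(1)},
\]
and they can be enumerated.

We replace the witnesses for $P$ of levels $J\ge J^*$ by simpler ones. Such a witness consists of any corridor of any level $J\ge J^*$, and a set $U$ of $\lceil k_J/8\rceil-1$ plans other than $P$ that are $J$-close to it. Its plans are those in $U$. Claim~\ref{cl:witness} remains true, because the last corridor of the chain constructed there is crowded. There are at most $2S$ corridors in all, so by~\eqref{eq:tail} the new witnesses have total mass at most $2S\cdot2^{1-k_{J^*}/16}\le1/4$.

Let $X_P$ indicate that $P$ is sampled, and let $N_P$ count the witnesses for $P$ whose plans are all sampled. Then
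\[
\Phi=\sum_P w(P)X_P(1-N_P)
\]
is at most the weight of the surviving plans, and $\expec{\Phi}\ge\lambda w(f)/2$.

Suppose that the outcomes of some requests have been fixed. We can compute the conditional expectation of $\Phi$ in polynomial time, as follows. Enumerate $P$ and the chain, or $P$ and the single corridor. Compute the probability that $P$ and the plans of the chain, if any, are sampled. For each other request, compute the probability that it samples a plan eligible for $U$. The sum over $U$ is an elementary symmetric polynomial in these last probabilities, and is evaluated by dynamic programming.

Fixing the requests one at a time now gives a sample with $\Phi\ge\lambda w(f)/2$. Lemmas~\ref{lem:tracks} and~\ref{lem:path} route its surviving plans.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Hardness of Approximation}

\begin{theorem}\label{thm:apx}
For some $\varepsilon>0$, it is NP-hard to approximate the maximum throughput with deadlines within a factor of $1+\varepsilon$, even for $B=c=1$ and unit weights.
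\end{theorem}

\begin{proof}
For some $\varepsilon'>0$, it is NP-hard to approximate the independence number $\alpha(G)$ of a cubic graph $G$ within $1+\varepsilon'$~\cite{AK}. Let $G$ have vertices $0,\ldots,N-1$ and $m=3N/2$ edges, numbered $2,\ldots,m+1$. Put $H=3N$.

We specify a request by its starting point in $\Gst$, its destination row, and the last column that its deadline allows. Each vertex $u$ has three \emph{ports} $(0,r)$, with $r\in\{3u,3u+1,3u+2\}$, one for each incident edge. The requests are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
request & start & destination row & last column\\\hline
\emph{vertex packet} of $u$ & $(0,3u)$ & $3u+3$ & $0$\\
\emph{filler} of a port $(0,r)$ & $(0,r)$ & $r+1$ & $1$\\
\emph{wire} of a port $(0,r)$ of edge $e$ & $(0,r)$ & $H+e$ & $e$\\
\emph{wall packet} $x$, for $0\le x\le m+1$ & $(x,H+x)$ & $H+x+1$ & $x$
\end{tabular}
\end{center}
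We show that $\opt=4m+2+\alpha(G)$. Since $\alpha(G)\ge N/4$, the theorem follows.

Given an independent set $I$, accept all $m+2$ wall packets, all $2m$ fillers, and the vertex packets of $I$. For each edge $e$, also accept one wire whose port belongs to a vertex outside $I$. That wire goes right to column $e$ and then up. A filler at a vertex of $I$ goes right and then up, and every other filler goes straight up. These paths are edge-disjoint, so $\opt\ge4m+2+\alpha(G)$.

Conversely, consider any schedule. Each wall packet has only one possible path, a single \emph{wall edge}. If a wire uses a wall edge, replace the wire by the corresponding wall packet. This keeps the throughput unchanged, so we may assume that no wire uses a wall edge. Every wire then stays in the region $y\le H+x$. A wire of edge $e$ must therefore end with the edge from $(e,H+e-1)$ to $(e,H+e)$, and so at most one wire of $e$ is accepted.

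Let $I$ be the set of vertices whose vertex packets are accepted. At a port of a vertex in $I$ the upward edge is occupied, so at most one of the filler and the wire is accepted. Of the four fillers and wires of an edge, at most three are thus accepted, and at most two if both its endpoints are in $I$. If $I$ spans $m_I$ edges, the throughput is at most
\[
(m+2)+3m+|I|-m_I\le4m+2+\alpha(G).\qedhere
\]
\end{proof}

\subsection{Online Algorithms}

An online algorithm learns of a request at its release time. It may be centralized, and it may drop a packet at any time. If it is randomized, its expected throughput on a fixed input is compared with $\opt$. In this section all buffers have the same finite size $B$, and $\gamma=\min\{B,c\}$.

\begin{theorem}\label{thm:online}
Every online algorithm for the line with $n$ nodes has competitive ratio
\[
\Omega\Bigl(\frac{\gamma}{B+c}\cdot\frac{\log n}{\log\log n}\Bigr).
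\]
This holds even if there are no deadlines, all weights are $1$, and all packets are destined for node $n-1$.
\end{theorem}

\subparagraph*{The random instance.}
Here we use the coordinates (node, time). Let $J=\Theta(\log n/\log\log n)$ be the largest integer with $(2J+1)^J\le n-1$. We may assume that $J\ge2$. Define
\[
\eta=2/J,\qquad \ell_j=(2J+1)^j,\qquad \tau_0=0,\qquad \tau_{j+1}=\tau_j+2\ell_j.
\]
By induction, $\tau_j\le\eta\ell_j\le\ell_j$.

A \emph{$0$-pattern} based at $(v,t)$ is that single point. A \emph{$(j+1)$-pattern} based at $(v,t)$ is the union of two \emph{rounds}, which start at times $t'=t$ and $t'=t+2\ell_j$. Each round draws a uniform \emph{shift} $\varphi\in\{0,\ldots,2\ell_j-1\}$, and consists of $J$ random $j$-patterns based at
\[
(v+\varphi+2a\ell_j,\;t'),\qquad a=0,\ldots,J-1.
\]
All shifts are independent. A $j$-pattern based at $(v,t)$ has $(2J)^j$ points, all in $[v,v+\ell_j-1]\times[t,t+\tau_j]$. The instance releases $\gamma$ packets, destined for node $n-1$, at each point of a $J$-pattern based at $(0,0)$.

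\begin{lemma}\label{lem:offline}
For every choice of the shifts, $\opt\ge\gamma\ell_J/7$.
\end{lemma}

\begin{proof}
We first show that a set of diameter less than an integer $s\ge1$ contains at most $4s$ points of the pattern. This is clear for $s\ge\ell_J$, so let $\ell_j\le s<\ell_{j+1}$ with $j<J$. Two $i$-patterns in the same $(i+1)$-pattern are at distance at least $\ell_i$. Hence any two distinct $(j+1)$-patterns are at distance at least $\ell_{j+1}$, and the set meets at most one of them. In each of its two rounds, the set meets at most $2s/\ell_j$ of the $j$-patterns. Each of those has at most $\ell_j$ points, which gives the bound.

We now use a cut argument similar to the one in~\cite[Section~5.3]{EMR}. All packets have the same destination, so $\opt$ is the value of a maximum flow in $\Gst$ from the release points to row $n-1$. Let $W$ be the source side of a minimum cut. It is finite, since every column that it meets contributes an upward edge to the cut.

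Consider a weakly connected component of $W$ that meets $g$ columns and $h$ rows. At least $g$ vertical and $h$ horizontal edges leave it, with total capacity at least $\gamma(g+h)$. In (node, time) coordinates its diameter is less than $g+h$, so at most $4\gamma(g+h)$ packets are released in it. Each packet released outside $W$ adds $1$ to the cut. The cut is therefore at least a quarter of the number of packets, and
\[
\opt\ge\frac{\gamma(2J)^J}{4}\ge\frac{\gamma\ell_J}{4\sqrt e}\ge\frac{\gamma\ell_J}{7}.\qedhere
\]
\end{proof}

A \emph{walk} stays at its node or advances by one node in each step. It is \emph{causal} for a pattern if its position at each time $t$ is determined by the shifts of the rounds, at all levels, that start before time $t$.

\begin{lemma}\label{lem:walk}
A causal walk hits a $J$-pattern with probability at most $4e^2/J$.
\end{lemma}

\begin{proof}
Let $p_0=1$ and $p_{j+1}=1-(1-q_j)^2$, where $q_j=(1+\eta)p_j/2\le1$. We show by induction that a causal walk hits a $j$-pattern, with any given base, with probability at most $p_j$.

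Consider one round of a $(j+1)$-pattern, and condition on all shifts drawn before it starts. This fixes the position of the walk at the start of the round. The walk can hit a $j$-pattern of this round with base node $v'$ only if that position lies in $[v'-\tau_j,\,v'+\ell_j-1]$. These intervals are disjoint, and they recur with period $2\ell_j$. Over the shift of the round, the position lies in one of them with probability at most
\[
\frac{\ell_j+\tau_j}{2\ell_j}\le\frac{1+\eta}{2}.
\]
Condition further on this shift, and on all shifts inside the other $j$-patterns of the round. The walk is then causal for the one $j$-pattern that it can reach. So it hits the round with conditional probability at most $q_j$. The first round ends before the second starts, and hence the walk misses both with probability at least $(1-q_j)^2$. This completes the induction.

Finally, $p_{j+1}=2q_j(1-q_j/2)$, which gives
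\[
\frac1{p_{j+1}}\ge\frac{1+q_j/2}{2q_j}=\frac1{(1+\eta)p_j}+\frac14 .
\]
Therefore $1/p_J\ge J/(4(1+\eta)^J)\ge J/(4e^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Fix a deterministic online algorithm. Extend the line to all integers, and place $B+c$ \emph{tokens} at each node at time $0$. In every step exactly $c$ tokens advance from each node and $B$ stay, so each node always holds $B+c$ tokens.

We move the tokens so that every packet in the network travels with a token of its own, until it is dropped or delivered. At each node the algorithm forwards at most $c$ packets and stores at most $B$. There are thus enough spare tokens for the new packets that it keeps. The remaining tokens are moved by a fixed rule that fills the two quotas. The movements at time $t$ depend only on the requests released by time $t$, so every token performs a causal walk.

The token of a delivered packet hits the pattern at the release point of that packet. It then reaches node $n-1$, which is beyond all sources. Distinct delivered packets therefore have distinct tokens. Only the at most $2(B+c)\ell_J$ tokens that start in $[-\tau_J,\ell_J-1]$ can hit the pattern. By Lemma~\ref{lem:walk}, the expected throughput is at most $8e^2(B+c)\ell_J/J$.

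By averaging, every randomized algorithm has expected throughput at most this bound on some fixed choice of the shifts. Comparing with Lemma~\ref{lem:offline} gives a ratio of $\Omega(\gamma J/(B+c))$.
\end{proof}

\appendix
\section{Reduction of Packet Scheduling to the Unit Grid}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
There are only $M$ packets, so we may assume that $c$ and all $B_v$ are at most $M$.

\subparagraph*{Bounding the delays.}
Among the optimal schedules, take one that uses the fewest horizontal edges, counted with multiplicity. Suppose that some packet leaves a column by a horizontal edge, and that no packet uses a vertical edge of that column. We could then send this packet straight up the column. It would arrive earlier and use fewer horizontal edges, a contradiction. The schedule uses at most $Mn$ vertical edges in all, so each packet uses at most $Mn$ horizontal edges.

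\subparagraph*{The linear program.}
Confine request $i$ to rows $a_i,\ldots,b_i$ and to columns
\[
t_i-a_i,\;\ldots,\;\min\{d_i-b_i,\;t_i-a_i+Mn\}.
\]
Compute a maximum weight multi-commodity flow in $\Gst$ in which each request sends at most one unit, within its rectangle, from its starting point to row $b_i$. This is a linear program of polynomial size, and its value is at least $\opt$. Decompose the solution into polynomially many paths $p$, with values $g(p)$.

\subparagraph*{Lifting to the unit grid.}
Let $\beta_v=\sum_{u<v}B_u$. Associate with the vertex $(x,v)$ of $\Gst$ the \emph{cell}
\[
[cx,\;cx+c-1]\times[\beta_v,\;\beta_v+B_v-1]
\]
of the unit grid. For $\theta\in[0,1)$, map $(x,v)$ to the point $(cx+\lfloor\theta c\rfloor,\;\beta_v+\lfloor\theta B_v\rfloor)$ of its cell. Map each edge to the straight path between the images of its endpoints. There are at most $c+\sum_vB_v$ distinct maps of this form.

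The plans of a request are the images of its flow paths. Each flow path $p$ distributes the value $g(p)/2$ among its images, according to a uniformly random $\theta$. Then $w(f)\ge\opt/2$, and the plans of each request have total value at most $1$.

A vertical edge of the unit grid can lie in the images of at most two edges of $\Gst$, each of which carries flow at most $c$. It does so only for one value of $\lfloor\theta c\rfloor$, which has probability $1/c$. Its load is therefore at most $\frac12\cdot2c\cdot\frac1c=1$. The same argument applies to horizontal edges, with $B_v$ in place of $c$. So $f$ is a fractional packing.

\subparagraph*{Recovering a schedule.}
Given a routing, contract each cell to its vertex of $\Gst$. Exactly $c$ edges join two vertically adjacent cells, and exactly $B_v$ edges join two adjacent cells of row $v$. The contracted paths thus obey the capacities of $\Gst$. The path of request $i$ starts at $(t_i-a_i,a_i)$ and ends in row $b_i$, in a column that is at most $d_i-b_i$. Truncating each path at its first visit to its destination row gives a schedule of the same weight.
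\end{proof}

\end{document}
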